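\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\OB}{OB}
\DeclareMathOperator{\BO}{BO}

\title{On the strong fillability of Bourgeois contact manifolds in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\renewcommand{\labelenumi}{(\roman{enumi})}

\maketitle

\begin{abstract}
We prove that if the Bourgeois contact manifold of an open book with Weinstein page of dimension at least $4$ is strongly fillable, then the monodromy preserves the dimension of the Floer homology of every pair of closed exact spin Lagrangians. It follows that when the page is the $A_m$-Milnor fiber and the monodromy is a braid, a strong filling exists exactly when the braid is trivial. This settles the case of powers of the Dehn twist on $T^*S^n$, left open for even $n$ by Bowden--Gironella--Moreno, and it applies to smoothly trivial monodromies. In outline the proof resembles an argument of Lanzat--Zapolsky, with a filling playing the role of a contact isotopy. We also show that for any such page, a nonempty product of positive Dehn twists never yields a strongly fillable Bourgeois manifold.
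\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Let $(W,\lambda)$ be a connected Weinstein domain of dimension $2n \geq 4$, and let $\Symp(W)$ be the group of symplectomorphisms of $W$ supported in the interior. An element $\phi \in \Symp(W)$ determines a contact open book $\OB(W,\phi)$, and Bourgeois \cite{Bo} constructed from it a contact structure on $\OB(W,\phi) \times T^2$. The resulting contact manifold $\BO(W,\phi)$ depends only on the class of $\phi$ in $\pi_0\Symp(W)$. It is always tight \cite{AZ}, and it is Stein fillable if this class is trivial \cite{LMN}. Bowden--Gironella--Moreno \cite{BGM} suggested that, conversely, a strong filling may exist only when the monodromy is trivial, at least smoothly. This paper concerns that problem.

Let $Q_m$ be the $2n$-dimensional $A_m$-Milnor fiber, viewed as a Weinstein domain. It is the linear plumbing of $m$ copies of $D^*S^n$. Sending the Artin generators to the Dehn twists along the $m$ core spheres defines a homomorphism from the braid group $B_{m+1}$ to $\pi_0\Symp(Q_m)$, which is injective by Khovanov--Seidel \cite{KS}. We write $\phi_\sigma$ for a representative of the image of $\sigma$.

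\begin{thm}\label{thm:braids}
Let $m \geq 1$, $n \geq 2$, and $\sigma \in B_{m+1}$. Then $\BO(Q_m,\phi_\sigma)$ is strongly fillable if and only if $\sigma$ is the trivial braid.
\end{thm}

For $m = 1$ the monodromy is a power of the Dehn twist $\tau$ of $D^*S^n$. It is shown in \cite[Theorem K]{BGM} that the integers $k$ for which $\BO(D^*S^n,\tau^k)$ is strongly fillable form a subgroup of $\Z$, which is trivial for odd $n$ and contained in $2\Z$ for even $n$. Whether it is always trivial was left open there.

\begin{coroll}\label{cor:twist}
For every $n \geq 2$, the manifold $\BO(D^*S^n,\tau^k)$ is strongly fillable if and only if $k = 0$. \qed
\end{coroll}

For $n = 2$ every class in $\pi_0\Symp(Q_m)$ comes from a braid, by a theorem of Wu \cite{Wu}. The fillability problem for these pages therefore has a complete answer.

\begin{coroll}
Let $n = 2$ and $\phi \in \Symp(Q_m)$. Then $\BO(Q_m,\phi)$ is strongly fillable if and only if it is Stein fillable, if and only if $\phi$ is isotopic to the identity in $\Symp(Q_m)$. \qed
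\end{coroll}

When $n = 2$, pure braids act by smoothly trivial maps, since $\tau^2$ is smoothly trivial \cite{Se99}. The Bourgeois manifolds of nontrivial pure braids are thus diffeomorphic to the Stein fillable manifold $\BO(Q_m,\id)$, but have no strong filling.

Theorem \ref{thm:braids} is a consequence of the following general obstruction. Here $HF$ is Lagrangian Floer homology over $\Q$.

\begin{thm}\label{thm:floer}
Assume that $\BO(W,\phi)$ is strongly fillable. Let $W'$ be a connected Weinstein domain containing $W$ as a Liouville subdomain, possibly $W$ itself, and extend $\phi$ by the identity. Then
$$\dim HF(K_0,\phi(K_1)) = \dim HF(K_0,K_1)$$
for all closed connected exact spin Lagrangians $K_0,K_1$ in the interior of $W'$.
\end{thm}

The Milnor fiber setting and the final step of detecting the braid follow Lanzat--Zapolsky \cite{LZ}, who studied the contact lift of $\phi_\sigma$ to $Q_m \times S^1$. They lift two Lagrangians to $Q_m \times \R$, position the lifts so that a contact invariant collapses to Floer homology in $Q_m$, and recover the braid from the Khovanov--Seidel formula. The same contact lift is the gluing map in the convex decomposition of a Bourgeois manifold \cite[Proposition 2.6]{AZ}. We lift a Lagrangian $K$ to $K \times T^2$ and position it outside the filling, so that Floer homology again collapses to that of the page. The new point is that the filling supplies the isotopy: it allows $K \times T^2$ to be carried along an ambient symplectic isotopy of zero flux, at the end of which it has become $\phi(K) \times T^2$.

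The same preparations give a second result, which holds for all pages.

\begin{thm}\label{thm:positive}
If $\phi \in \Symp(W)$ is a nonempty product of positive Dehn twists, then $\BO(W,\phi)$ is weakly but not strongly fillable.
\end{thm}

The closest earlier work is \cite{BGM}, where a strong filling is shown to force the page to inject into the open book in rational homology. This gives the conclusion of Theorem \ref{thm:positive} for planar surfaces and for positive stabilizations. That obstruction was developed further in \cite{BGMZ}, and was recently expressed in terms of algebraic planar torsion by Zhou \cite{Zh}. It is homological, and it vanishes for smoothly trivial monodromies. We use a result of \cite{BGM} as an input, in degree one. In another direction, Cardona--Gironella \cite{CG} obstruct certain weak fillings when the open book is overtwisted. The use of Lagrangians in a symplectization to detect contact mapping classes goes back to Massot--Niederkr\"uger \cite{MN}, and the idea of moving Lagrangians around a symplectic mapping torus by a non-Hamiltonian isotopy is due to Seidel \cite{Se14}.

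We make no exactness or semipositivity assumption on fillings, and accordingly we quote Floer theory and Gromov--Witten theory for general closed symplectic manifolds. We do not decide whether fillability forces the monodromy to be trivial for an arbitrary page, since Theorem \ref{thm:floer} says nothing about classes that act trivially on Floer homology.

\textbf{Organization of the paper.} Section \ref{sec:prelims} contains a model for Bourgeois manifolds, an embedding of the page into a suitable closed manifold, and the results we quote from Floer theory. Theorem \ref{thm:floer} is proved in Section \ref{sec:floer}. Theorems \ref{thm:braids} and \ref{thm:positive} are proved in Sections \ref{sec:braids} and \ref{sec:positive}.

\section{Preliminaries}\label{sec:prelims}

Throughout, $T^2 = \R^2/\Z^2$ has coordinates $q = (q_1,q_2)$, and $T^*T^2 = \R^2 \times T^2$ has the Liouville form $p\,dq = p_1dq_1 + p_2dq_2$, whose differential we denote by $dp \wedge dq$. We put $\theta = \arg p$.

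\subsection{The Bourgeois construction}\label{subsec:BO}

Since $W$ has the homotopy type of an $n$-complex and $n \geq 2$, its boundary is connected and $H^1(W,\partial W;\R) = 0$. Hence $\phi^*\lambda = \lambda + dh$ for a function $h$ vanishing near $\partial W$. Fix a collar $\cC = (s_0,1] \times \partial W$ on which $\phi = \id$, $h = 0$, and the Liouville field is $s\partial_s$.

Let $(M,\omega)$ be either $W$ or a closed symplectic $2n$-manifold containing $W$, and extend $\phi$ by the identity. Consider the flat bundle
$$\cF(M) = M \times (0,\infty) \times [0,2\pi]\,\big/\,(w,|p|,2\pi) \sim (\phi(w),|p|,0)$$
over $\R^2 \setminus \{0\}$. Let $\cE(M)$ be its union with the product $((M \setminus W) \cup \cC) \times \R^2$, glued in the evident way. The form $\omega$ descends to $\cE(M)$, and $\omega + dp \wedge dq$ is a symplectic form on $\cE(M) \times T^2$. On $\cE(W) \times T^2$ it has the primitive
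$$\vartheta = \lambda' + p\,dq\,, \qquad \lambda' = \lambda + d(\chi(\theta)h)\,,$$
where $\chi$ equals $0$ near $\theta = 0$ and $1$ near $\theta = 2\pi$.

Choose a smooth function $\mu \geq 0$ on $W$ which is supported in $\cC$, depends only on $s$, satisfies $\mu'(s) > 0$ wherever $\mu > 0$, and exceeds $1$ on $\partial W$. Put
$$Y = \{|p|^2 + \mu = 1\} \subset \cE(W)\,, \qquad V = Y \times T^2\,.$$

\begin{lemma}\label{lem:model}
The Liouville field of $\vartheta$ is transverse to $V$ and points toward increasing $|p|^2 + \mu$. The contact manifold $(V,\ker\vartheta)$ is $\BO(W,\phi)$.
\end{lemma}

\begin{proof}
Let $\xi$ be the Liouville field. Evaluating $\iota_\xi d\vartheta = \vartheta$ on $\partial_{q_i}$ gives $dp_i(\xi) = p_i$, and over the collar $\xi = s\partial_s + \sum p_i\partial_{p_i}$. The derivative of $|p|^2 + \mu$ along $\xi$ is therefore $2|p|^2 + s\mu'(s)$, which is positive on $V$.

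The manifold $Y$ is the open book with page $\{\mu \leq 1\}$ and monodromy $\phi$, and $p|_Y$ is a defining map for it. For large $c$, the restriction of $\alpha = \lambda' + c|p|^2d\theta$ to $Y$ is the usual contact form of this open book. The Bourgeois form is by definition $\alpha + p\,dq$, up to the sign convention for $q_2$. It is the pullback of $\vartheta|_V$ by the diffeomorphism $q \mapsto q + c(p_2,-p_1)$ of $V$.
\end{proof}

The symplectic reflection $(p_2,q_2) \mapsto (-p_2,-q_2)$ reverses the orientation of the $p$-plane, and so exchanges the monodromies $\phi$ and $\phi^{-1}$. This is the symmetry $\BO(W,\phi) \simeq \BO(W,\phi^{-1})$ of \cite[Theorem B]{LMN}. In particular, the convention for the monodromy of an open book does not matter.

\subsection{Inserting a filling}\label{subsec:insert}

Let $X$ be a connected strong filling of $V$. After rescaling its symplectic form and attaching a piece of the symplectization, we may assume that the contact form induced on $\partial X$ is $\vartheta|_V$. Let $M \supset W$ be closed and connected. Cut $\cE(M) \times T^2$ along $V$, discard the side $\{w \in W,\ |p|^2 + \mu < 1\}$, and glue in $X$. We obtain a symplectic manifold $(P,\omega_P)$. The set $P \setminus X$ contains
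$$\cF(M)|_{\{|p| > 1\}} \times T^2 \qquad\text{and}\qquad (M \setminus W) \times T^*T^2\,,$$
and the first of these has compact complement in $P$.

\begin{thm}[\cite{BGM}, Theorem B]\label{thm:BGM}
Let $\Sigma$ be a closed manifold, and let $\Sigma \times S^1$ carry an $S^1$-invariant contact form. Let $\Sigma_+ \subset \Sigma$ be the region where this form is nonnegative on the generator of the action, and assume that $\partial\Sigma_+$ is connected. For any strong filling $X$, the map $H_*(\Sigma_+;\Q) \to H_*(X;\Q)$ is injective on the image of $H_*(\partial\Sigma_+;\Q)$.
\end{thm}

\begin{coroll}\label{cor:beta}
The forms $dq_1,dq_2$ extend from $P \setminus X$ to closed $1$-forms $\beta_1,\beta_2$ on $P$.
\end{coroll}

\begin{proof}
We claim that $H_1(V;\Q) \to H_1(X;\Q)$ is injective. The homology of a page surjects onto $H_1(Y;\Q)$. Hence any given class in $H_1(V;\Q)$ comes from $(\text{page}) \times S^1_a$, where $S^1_a \subset T^2$ is the circle in the direction of some primitive vector $a \in \Z^2$. Complete $a$ to a basis $a,b$ of $\Z^2$, and apply Theorem \ref{thm:BGM} to the action of $S^1_b$, with $\Sigma = Y \times S^1_a$. Here $\Sigma_+ = \{p \cdot b \geq 0\} \times S^1_a$. Its boundary is the product of $S^1_a$ with the union of two pages. It is connected, and it contains $(\text{page}) \times S^1_a$, which is a deformation retract of $\Sigma_+$. So $H_1(\Sigma_+;\Q)$ injects into $H_1(X;\Q)$, and the claim follows.

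Dually, the classes of $dq_1,dq_2$ on $V$ are restrictions of classes of closed forms on $X$. After subtracting exact forms, these agree with $dq_1,dq_2$ near $V$.
\end{proof}

\subsection{A closed manifold containing the page}

The next lemma lets us work with closed manifolds without creating new holomorphic curves. It combines algebraic approximation, as used by Lisca--Mati\'c \cite{LM}, with the use of branched covers to produce symplectically aspherical manifolds, as in Gompf \cite{Go}. We write $d^c\rho = -d\rho \circ i$.

\begin{lemma}\label{lem:closure}
Let $(W',\lambda)$ be a connected Weinstein domain. After multiplying $\lambda$ by a positive constant, $W'$ embeds symplectically into a closed connected K\"ahler manifold $(M,\omega)$ of the same dimension, with the following properties.
\begin{enumerate}
 \item There are a covering $M' \to M$, a primitive $\eta$ of the pullback of $\omega$, and a lift of $W'$ to $M'$ on which $\eta = \lambda$.
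 \item There is a closed semipositive $(1,1)$-form $\nu$ on $M$ which vanishes near $W'$ and is positive definite at some point.
\end{enumerate}
\end{lemma}

\begin{proof}
A Weinstein domain is homotopic to a Stein domain, and homotopic domains have exact symplectomorphic completions \cite[Theorem 13.5, Proposition 11.8]{CE}. So a rescaled copy of $W'$ embeds exactly into a Stein domain, and it suffices to treat the case $W' = \{\rho \leq 0\}$, $\lambda = d^c\rho$, where $\rho$ is an exhausting strictly plurisubharmonic function on a Stein manifold.

By \cite[Theorem 1.8]{DLS}, a relatively compact Runge open set in a Stein manifold is biholomorphic to a Runge open set in $R \setminus H$, where $R$ is a projective manifold and $H$ is an ample divisor. Apply this to $\{\rho < 1\}$. Then $W'$ is holomorphically convex in $R \setminus H$. Hence there is a plurisubharmonic function on $R \setminus H$ which vanishes near $W'$ and is strictly plurisubharmonic outside $\{\rho < \frac12\}$ \cite[Theorem 5.1.6]{Ho}. Adding a large multiple of it to a cutoff of $\rho$, we may assume that $\rho$ is defined and strictly plurisubharmonic on all of $R \setminus H$.

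A very ample multiple of $H$ and a generic projection give a finite morphism $g \colon R \to \C P^n$ with $g^{-1}(\C^n) = R \setminus H$. Let $A = (\C/\Z[i])^n$, with the flat K\"ahler form $\omega_A = dd^c|z|^2$. Choose a finite morphism $g_A \colon A \to \C P^n$ which embeds a small closed round ball $O$, centered at $z = 0$, into $\C^n$. Let $O' \subset O$ be the concentric open ball of half the radius. Compose $g$ with an affine contraction of $\C^n$, and then with a generic projective transformation close to the identity. We obtain
$$g(W') \subset g_A(O')\,, \qquad g^{-1}(g_A(O)) \subset R \setminus H\,,$$
and, by Kleiman's theorem \cite{Kl}, $g$ is transverse to $g_A$. The fiber product of $g$ and $g_A$ is then a projective manifold, and its part over $O$ is identified with $g^{-1}(g_A(O))$. Let $M$ be its component containing $W'$, and let $f \colon M \to A$ be the projection, which is finite.

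Finite pullbacks of ample classes are ample, so $f^*\omega_A + dd^cu$ is K\"ahler for some function $u$. This remains true when $u$ is multiplied by a small positive number. Thus we may assume that the strictly plurisubharmonic function $\psi = |z|^2 \circ f + u$ on $f^{-1}(O)$ satisfies
$$\max_{W'}\psi < c < \min_{f^{-1}(\partial O)}\psi$$
for some $c$. For small $\epsilon > 0$, a regularized maximum of $\psi$ and $c + \epsilon\rho$ is strictly plurisubharmonic, equals $c + \epsilon\rho$ near $W'$, and equals $\psi$ near $f^{-1}(\partial O)$. Redefine $u$ on $f^{-1}(O)$ so that $\psi$ becomes this function, and put $\omega = f^*\omega_A + dd^cu$.

Let $M'$ be the pullback under $f$ of the covering $\C^n \to A$, and let $\eta = d^c(|z|^2 + u)$ on $M'$. Then $\eta = \epsilon\lambda$ on the lift of $W'$ lying over the ball centered at the origin. This proves (i). For (ii), modify $\omega_A$ inside $O$ by replacing $|z|^2$ with a regularized maximum of $|z|^2$ and a constant, so that the form vanishes on $O'$. Let $\nu$ be its pullback by $f$.
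\end{proof}

Rescaling $\lambda$ affects neither Bourgeois manifolds nor Floer homology, so we suppress the constant. Lifting to $M'$ shows that $\omega$ vanishes on $\pi_2(M)$, and on discs with boundary on an exact Lagrangian in $W'$. A Floer strip between two closed exact Lagrangians in $W'$ also lifts to $M'$, with boundary in the chosen lift of $W'$. If the almost complex structures are of contact type along $\partial W'$, the strip stays in $W'$ by the integrated maximum principle \cite[Lemma 7.2]{AS}.

\subsection{Lagrangian Floer homology}

Let $\Lambda$ be the Novikov field over $\Q$ in the variable $\mathsf T$. Let $L_0,L_1$ be transverse closed connected spin Lagrangians in a closed symplectic manifold $N$, and let $\{J_t\}_{t \in [0,1]}$ be compatible almost complex structures. By a strip we mean a finite energy solution of $\partial_su + J_t\partial_tu = 0$ with boundary on $L_0$ and $L_1$. The image of a Lagrangian under a symplectomorphism always carries the transported spin structure.

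Fukaya--Oh--Ohta--Ono associate to $(L_i,J_i)$ a possibly empty set of bounding cochains, whose coefficients have positive valuation. To a pair $b = (b_0,b_1)$ of these they associate a differential $\partial_b$ on the $\Lambda$-vector space spanned by $L_0 \cap L_1$. We denote its homology by $HF_b(L_0,L_1)$. Let us call $J_t$ \emph{good} if
\begin{itemize}
 \item for $i = 0,1$, no nonconstant $J_i$-holomorphic disc has boundary on $L_i$;
 \item all strips are regular;
 \item for no $t$ does a nonconstant $J_t$-holomorphic sphere meet $L_0$, $L_1$, or a strip.
\end{itemize}

\begin{thm}[\cite{FOOO}, Theorems F and G, and Section 3.7]\label{thm:FOOO}\leavevmode
\begin{enumerate}
 \item If $J_t$ is good, then $0$ is a bounding cochain for both Lagrangians, and $\partial_0$ is the usual signed count of rigid strips, weighted by $\mathsf T^{\mathrm{area}}$. For any $b$, the entry of $\partial_b - \partial_0$ from $x$ to $y$ is a convergent sum of terms $c\,\mathsf T^e$, where $c$ has positive valuation and $e$ is the area of a possibly broken or constant strip from $x$ to $y$.
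 \item Let $\Psi$ be a Hamiltonian diffeomorphism with $\Psi(L_1)$ transverse to $L_0$, and let $J_t'$ be another compatible family. For every pair $b$ for $(L_0,L_1,J_t)$ there is a pair $b'$ for $(L_0,\Psi(L_1),J_t')$ such that $HF_b(L_0,L_1) \simeq HF_{b'}(L_0,\Psi(L_1))$.
\end{enumerate}
\end{thm}

\subsection{The Milnor fiber and braids}

Let $S_1,\dots,S_l \subset Q_l$ be the core spheres. Identify $B_{l+1}$ with the mapping class group of a disc with $l+1$ marked points. An arc will mean an embedded path joining two distinct marked points and avoiding the others. The Artin generators are the half-twists along a standard chain of arcs $a_1,\dots,a_l$. Let $I$ be the geometric intersection number of \cite{KS}. It vanishes exactly when the two arcs can be isotoped to be disjoint, endpoints included.

\begin{thm}[Khovanov--Seidel]\label{thm:KS}
For $l,n \geq 2$ and $\sigma \in B_{l+1}$,
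$$\dim_\Q HF(S_i,\phi_\sigma(S_j)) = 2I(a_i,\sigma a_j)\,.$$
\end{thm}

This is stated with $\Z_2$-coefficients in \cite[Theorem 1.3]{KS}. Over $\Q$ it is the combination of three results. Dehn twists act on objects of the derived Fukaya category as spherical twists \cite[Corollary 17.17]{Se08}. The Floer cohomology algebra of an $A_l$-chain of spheres is, up to shifts, the graded zigzag algebra, which is intrinsically formal for $l,n \geq 2$ \cite[Section 4, in particular Lemma 4.21]{ST}. Finally, for the corresponding twists of projective modules over that algebra, the total rank of the morphism groups is $2I(a_i,\sigma a_j)$, and these groups are free over $\Z$ \cite[Theorem 1.1 and Proposition 4.9]{KS}.

\section{Proof of Theorem \ref{thm:floer}}\label{sec:floer}

Let $X$ be a strong filling of $\BO(W,\phi)$. Take $M \supset W'$ from Lemma \ref{lem:closure}, and form $P$ as in Subsection \ref{subsec:insert}.

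\subsection{A Hamiltonian realization of the monodromy}

Let $\mathbb T = \R^2/20\Z^2$, with coordinate $p$. Put $o_\pm = (\pm5,0)$, and let $r$ be the distance to $\{o_+,o_-\}$. Over $\mathbb T \setminus \{o_+,o_-\}$ consider the flat $M$-bundle whose holonomy along a loop is $\phi^k$, where $k$ is the intersection number of the loop with a fixed path from $o_+$ to $o_-$. We choose signs so that the counterclockwise holonomy is $\phi$ around $o_+$ and $\phi^{-1}$ around $o_-$. Multiply this bundle by $T^2$ and give it the form $\omega + dp \wedge dq$.

Near $o_+$ the result is the model $\cF(M) \times T^2$. The same is true near $o_-$, after the reflection $(p_2,q_2) \mapsto (-p_2,-q_2)$. We can therefore replace the part over $\{r \leq 1\}$ by two copies of the compact set $P \setminus \{|p| > 1\}$. This produces a closed connected symplectic manifold $(N,\omega_N)$. By Corollary \ref{cor:beta}, the forms $dq_i$ extend from $\{r > 1\}$ to closed forms on $N$, which we again call $\beta_i$.

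Let $U = \{|p| < 1\} \subset \mathbb T$. Trivializing the bundle over $U$, we identify the part of $N$ over $U$ with $N_U = M \times U \times T^2$.

\begin{prop}\label{prop:ham}
There is a Hamiltonian diffeomorphism $\Psi$ of $N$ which restricts to $\phi \times \id$ on $N_U$.
\end{prop}

\begin{proof}
Define symplectic vector fields $\xi_i$ on $N$ by $\iota_{\xi_i}\omega_N = \beta_i$. Over $\{r > 1\}$, the field $\xi_i$ is the horizontal lift of $\partial_{p_i}$. Let
$$\gamma(t) = (5 - 5\cos2\pi t,\,-5\sin2\pi t)\,, \qquad t \in [0,1]\,,$$
and let $\Psi$ be the time-one map of $\dot\gamma_1(t)\xi_1 + \dot\gamma_2(t)\xi_2$. The flux of this isotopy is $\sum_i(\gamma_i(1) - \gamma_i(0))[\beta_i] = 0$, so $\Psi$ is Hamiltonian \cite[Theorem 10.2.5]{MS}.

A point over $p \in U$ moves along the horizontal lift of the circle $p + \gamma(t)$, with $q$ constant. This circle stays in $\{r > 4\}$. It runs counterclockwise and bounds a disc containing $o_+$ but not $o_-$, so its holonomy is $\phi$.
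\end{proof}

\subsection{Confining the holomorphic curves}

Let $K_0,K_1 \subset W'$ be as in the theorem, and assume that they are transverse. Consider the exact Lagrangian tori
$$\Theta_0 = \{p_i = \tfrac1{10}\sin2\pi q_i,\ i = 1,2\}\,, \qquad \Theta_1 = \{p = 0\}\,,$$
with the same spin structure. They lie in $\{|p| < \frac14\}$ and meet transversely in four points. Put $L_i = K_i \times \Theta_i \subset N_U$.

Choose compatible almost complex structures $J_t^M$ on $M$, of contact type along $\partial W'$ and regular for $(K_0,K_1)$. Let $j$ be the complex structure with $j\partial_{p_i} = \partial_{q_i}$. Choose compatible $J_t$ on $N$ which equal $J^M_t \oplus j$ on $N_U$, and which over $\{r \geq 2\}$ are the direct sum of a structure on the fibers $M$ and of $j$ on the horizontal spaces. We impose nothing further on the inserted pieces.

\begin{prop}\label{prop:confine}
The family $J_t$ is good for $(L_0,L_1)$, and
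$$\dim_\Lambda HF_b(L_0,L_1) \leq \dim_\Lambda HF_0(L_0,L_1) = 4\dim_\Q HF(K_0,K_1)$$
for every pair $b$ of bounding cochains.
\end{prop}

\begin{proof}
We first construct a nonnegative form which ignores the inserted pieces. Let $\kappa$ be a smooth nondecreasing function with $\kappa(r) = 0$ for $r \leq 2$ and $\kappa(r) = r$ for $r \geq 3$. Define a smooth map $F \colon N \to \mathbb T$ as follows. It equals $p$ where $r \geq 3$, it equals
$$o_\pm + \frac{\kappa(r)}{r}(p - o_\pm)$$
where $1 < r \leq 3$, and it equals $o_\pm$ on the inserted pieces. The matrix $(\partial F_i/\partial p_k)$ is symmetric and positive semidefinite: it is the identity for $r \geq 3$, and otherwise has eigenvalues $\kappa'(r)$ and $\kappa(r)/r$. Put
$$\Omega = dF_1 \wedge \beta_1 + dF_2 \wedge \beta_2\,.$$
This form vanishes outside $\{r > 2\}$. On that region, for a vector $v$ with horizontal part $(\dot p,\dot q)$,
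$$\Omega(v,J_tv) = \sum_{i,k}\frac{\partial F_i}{\partial p_k}\,(\dot p_i\dot p_k + \dot q_i\dot q_k) \geq 0\,.$$
On $N_U$ we have $\Omega = dp \wedge dq$.

Let $u$ be a strip, a holomorphic disc with boundary on $L_0$ or $L_1$, or a holomorphic sphere meeting
$$N_{1/2} = M \times \{|p| < \tfrac12\} \times T^2\,.$$
The domain of $u$ is simply connected, so $F \circ u$ lifts to a map $\widetilde F$ into $\R^2$, and
$$u^*\Omega = d\big(\widetilde F_1\,u^*\beta_1 + \widetilde F_2\,u^*\beta_2\big)\,.$$
The boundary of $u$, together with the asymptotic points in the case of a strip, is connected or empty and lies in $N_U$. We may thus choose the lift so that $\widetilde F = p$ there. By Stokes' theorem, $\int u^*\Omega$ is the integral of $p\,dq$ over the boundary. The form $p\,dq$ vanishes on $\Theta_1$, and on $\Theta_0$ it is the differential of $-\frac1{20\pi}(\cos2\pi q_1 + \cos2\pi q_2)$. Hence
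\begin{equation}\label{eq:area}
\int u^*\Omega \leq \frac1{5\pi}\,.
\end{equation}

Suppose that $u$ is not contained in $N_{1/2}$. Follow a path in the domain from a point of $u^{-1}(N_{1/2})$ to the first point $x$ at which $|p| = \frac12$. On $u^{-1}(N_U)$, the projection $v$ of $u$ to $U \times T^2$ is $j$-holomorphic, and it is nonconstant on the component containing $x$. The ball of radius $\frac14$ about $v(x)$ is embedded, is relatively compact in $U \times T^2$, and misses $\Theta_0 \cup \Theta_1$. By the monotonicity inequality, the area of $v$ in this ball is at least $\pi/16$. Since $u^*\Omega \geq 0$ everywhere, this contradicts \eqref{eq:area}.

So $u$ lies in $N_{1/2}$, and is a pair consisting of a curve in $M$ and a curve in $T^*T^2$. If $u$ is a disc or a sphere, both have zero area, by the remarks after Lemma \ref{lem:closure} and by exactness, and $u$ is constant. If $u$ is a strip, it is a pair consisting of a strip for $(K_0,K_1)$ in $W'$ and a strip for $(\Theta_0,\Theta_1)$. Conversely, every such pair lies in $N_{1/2}$, by the maximum principle for $p_1$ and $p_2$. Strips for $(\Theta_0,\Theta_1)$ are products of strips in two cylinders, and are automatically regular. It follows that $J_t$ is good, and that the complex with differential $\partial_0$ is the Floer complex of $(L_0,L_1)$ in $W' \times T^*T^2$. Since $HF(\Theta_0,\Theta_1) \simeq H_*(T^2;\Q)$, the K\"unneth formula gives the stated equality.

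Finally, $L_0$ and $L_1$ are exact in $W' \times T^*T^2$. The area of any possibly broken strip is therefore the difference of the actions of its ends. Rescale each generator by the power of $\mathsf T$ given by its action. Then $\partial_0$ becomes a matrix over $\Q$, and by Theorem \ref{thm:FOOO}(i) the matrix of $\partial_b$ differs from it by entries of positive valuation. A nonzero minor of $\partial_0$ gives a nonzero minor of $\partial_b$, so the rank of $\partial_b$ is at least that of $\partial_0$. This is the stated inequality.
\end{proof}

\subsection{Conclusion}

After a Hamiltonian perturbation, $K_0$ is transverse to both $K_1$ and $\phi(K_1)$. By Proposition \ref{prop:ham},
$$\Psi(L_1) = \phi(K_1) \times \Theta_1\,,$$
with the product spin structure. Apply Proposition \ref{prop:confine} to the pairs $(K_0,K_1)$ and $(K_0,\phi(K_1))$, and compare them using Theorem \ref{thm:FOOO}(ii) with $b = 0$. For some $b'$ we obtain
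\begin{align*}
4\dim HF(K_0,K_1) &= \dim HF_0(L_0,L_1) = \dim HF_{b'}(L_0,\Psi(L_1))\\
&\leq 4\dim HF(K_0,\phi(K_1))\,.
\end{align*}
The same argument with $\Psi^{-1}$, starting from the pair $(K_0,\phi(K_1))$, gives the reverse inequality. \qed

\section{Proof of Theorem \ref{thm:braids}}\label{sec:braids}

If $\sigma = 1$, then $\BO(Q_m,\phi_\sigma)$ is the boundary of $Q_m \times D^*T^2$, and is Stein fillable \cite[Theorem A]{LMN}.

Conversely, assume that $\BO(Q_m,\phi_\sigma)$ is strongly fillable. Central braids do not change the dimensions of Floer homology between the spheres in $Q_m$, so we enlarge the page. Put $l = \max(m+1,4)$. Then $Q_m$ is a Liouville subdomain of $Q_l$, compatibly with the inclusion $B_{m+1} \subset B_{l+1}$.

For any $g \in B_{l+1}$, the spheres $\phi_g(S_1)$ and $\phi_g(S_3)$ are disjoint. Theorem \ref{thm:floer} with $W' = Q_l$, followed by Theorem \ref{thm:KS}, gives
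\begin{align*}
0 &= \dim HF\big(\phi_g(S_1),\phi_\sigma\phi_g(S_3)\big) = \dim HF\big(S_1,\phi_{g^{-1}\sigma g}(S_3)\big)\\
&= 2I(ga_1,\sigma ga_3)\,.
\end{align*}
Every ordered pair of disjoint arcs is isotopic to $(ga_1,ga_3)$ for some $g$. Therefore $I(a',\sigma a) = 0$ whenever the arcs $a,a'$ are disjoint.

Fix an arc $a$. There is an embedded circle which encloses $a$ and passes through all of the other $l - 1 \geq 3$ marked points. It is a union of arcs with disjoint interiors, each of them disjoint from $a$. The arc $\sigma a$ can be isotoped off each of these. It can then be isotoped off all of them at once, as one sees by taking geodesic representatives in a hyperbolic metric with cusps at the marked points. Thus $\sigma a$ joins the two endpoints of $a$ inside the circle. A disc with two marked points contains only one arc up to isotopy, so $\sigma a$ is isotopic to $a$.

It follows that $\sigma$ commutes with all half-twists. Hence it is central in $B_{l+1}$, that is, a power of the full twist. Since $l > m$, its last strand is unlinked from the others, so this power is zero. \qed

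\section{Proof of Theorem \ref{thm:positive}}\label{sec:positive}

The open book $\OB(W,\phi)$ is Stein fillable, so $\BO(W,\phi)$ is weakly fillable \cite{MNW,LMN}. Suppose that it has a strong filling $X$. Take $M \supset W$ and $\nu$ from Lemma \ref{lem:closure}.

The given product of Dehn twists determines a symplectic Lefschetz fibration $\pi \colon E \to D$ over a disc, with fiber $M$ and at least one critical point \cite[Section 1.2]{Se03}, \cite[Section 16e]{Se08}. In the standard model, $E$ is K\"ahler near the critical points, with $\pi$ holomorphic there. It contains $(M \setminus W) \times D$ with a product form. Near $\partial D$ it is a flat bundle, whose symplectic form is the sum of $\omega$ and an area form of the base. After an isotopy we may assume that $\phi$ is the monodromy of this flat bundle. Up to homotopy, $E$ is obtained from $M$ by attaching cells of dimension $n + 1 \geq 3$. So $\pi_2(M) \to \pi_2(E)$ is onto, and the symplectic form of $E$ vanishes on $\pi_2(E)$.

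Form $P$ and $\beta_1,\beta_2$ as in Subsection \ref{subsec:insert}. For small $\delta \neq 0$, the form $\omega_P + \delta\beta_1 \wedge \beta_2$ is symplectic on the compact set $X$. On $P \setminus X$, in the coordinates $q_1' = q_1 + p_2/\delta$ and $q_2' = q_2 - p_1/\delta$, it equals
$$\omega - \delta^{-1}dp_1 \wedge dp_2 + \delta\,dq_1' \wedge dq_2'\,.$$
It is therefore symplectic everywhere. The end of $P$ has become the product of a symplectic torus with a flat $M$-bundle over a symplectic surface, whose orientation is reversed by changing the sign of $\delta$. For one of the two signs we can remove $\{|p| > 2\}$ and glue in $E \times T^2$. We obtain a closed connected symplectic manifold $Z$, which contains $(M \setminus W) \times S^2 \times T^2$ with a product form.

Let $\Gamma \in H_2(Z)$ be the class of the factor $S^2$. Then $c_1(\Gamma) = 2$, and we consider the genus zero Gromov--Witten invariant in the class $\Gamma$ with one point constraint \cite{FO,HWZ}. It is independent of the point and of the compatible almost complex structure. It vanishes if no stable map passes through the point. It equals the signed count if all the stable maps through the point are regular embedded spheres at which the evaluation map is a submersion. We compute it in two ways.

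First, take $J$ to be the product of the complex structures on $(M \setminus W) \times S^2 \times T^2$ near the support of $\nu$. Extended by zero, $\nu$ is a closed form on $Z$ which is nonnegative on complex lines and vanishes on $\Gamma$. Choose the point constraint over a point $w \in M$ at which $\nu$ is positive definite. A stable map in the class $\Gamma$ has zero $\nu$-area, so its projection to $M$ is locally constant near the preimage of $\{w\} \times S^2 \times T^2$. If the map satisfies the constraint, this preimage is nonempty, open and closed, and hence is the whole domain. The projection to $T^2$ is constant as well, and by area the map has degree one onto $S^2$. There is thus exactly one such stable map. It is an embedded sphere with trivial holomorphic normal bundle, and the invariant equals $1$.

Second, take $J$ so that the projection $E \times T^2 \to D$ is holomorphic, and choose the point constraint to be a critical point of this projection, with critical value $0$. We use the classical observation that a section cannot pass through a critical point. Suppose that a stable map in the class $\Gamma$ satisfies the constraint. No nonconstant component lies in the singular fiber, since the symplectic form vanishes on $\pi_2(E \times T^2)$. On each nonconstant component, the projection to $D$ therefore has finitely many zeros. The sum of their orders is the intersection number of $\Gamma$ with a regular fiber, which is $1$. But some nonconstant component passes through the critical point, and there the order is at least $2$. So no such stable map exists, and the invariant equals $0$.

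This contradiction proves the theorem. \qed

\end{document}
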